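\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}[theorem]
\newtheorem{example}{Example}

\begin{document}
\title{Delay Asymptotics over Erasure Channels:\\
A Short Proof by Comparing Codeword Lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A codeword of random, exponentially tailed length is sent repeatedly over a
Markov modulated erasure channel until it can be decoded. Yang, Tan, Shroff and
El Gamal bounded the decay rate of the delay when the decoder keeps the bits it
receives, and found a threshold between power law and exponential delay when it
does not. We give one short proof of both results. It rests on a pigeonhole
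observation: on any realization of the channel, multiplying the codeword length
by an integer never reduces the delay. Hence only long codewords need to be
analyzed, and for these a single matrix identity suffices. The same argument
gives the exact decay rate for incremental redundancy codes, and corrects one
of the original bounds at low code-rates.
\end{abstract}

\section{Introduction}
A task that restarts after every failure can have a power law completion time
even if its size is light-tailed \cite{SLFA,AFLRS,JT}. When the size is
bounded, the power law survives in the main body of the distribution \cite{JS}.
Following their work on fixed rate codes \cite{TYSE}, Yang, Tan, Shroff and
El Gamal \cite{YTSE} studied how far erasure coding removes this effect. A
related first-passage problem for erasure channels with memory is treated in
\cite{KCP}.

There is one principal theorem in \cite{YTSE} for each type of decoder. For a
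\textbf{decoder that uses memory}, Theorem~1 there gives two bounds on the
exponential decay rate of the delay, and the exact rate if the codeword is sent
in one piece. For a \textbf{decoder that does not use memory}, Theorem~3 there
shows that the tail is a power law at code-rates above capacity and exponential
at code-rates below it. We reprove both. We do not revisit the variants for
bounded codewords.

The only earlier proof of these theorems known to us is the
original.\footnote{All statement numbers and comments refer to the arXiv version
of \cite{YTSE}. We have not consulted the later journal version.} It makes
three separate large deviation estimates, two of them by conditioning on the
first symbols of every transmission and enclosing the failure event between two
others. It then sums over all possible numbers of transmissions. The power law
takes four further bounds, one of which requires the asymptotics of an
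integral.

The delicate step is the summation. The estimates concern a fixed number of
transmissions of a long codeword, but a delay $t$ can also come from order $t$
transmissions of a short one. In \cite{YTSE} the limit is exchanged with the
sum because only finitely many terms are nonzero. That number grows with $t$,
so a further argument is needed. We avoid the issue by comparing each short
codeword with a long one on the same channel realization.

\subsection*{Contribution}
\begin{itemize}
\item We show that the delay at length $l$ is at most the delay at any multiple
of $l$ (Lemma~\ref{mono}). No estimate for short codewords is then needed. The
exponential cases of both theorems reduce to one union bound with a fixed
number of terms, and the power law reduces to a truncation at $c\log n$.
\item We replace the three large deviation estimates by one exact identity
(Lemma~\ref{ld}). It covers both decoders, every channel order and every number
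of codeword trunks.
\item With no extra work, we obtain the exact decay rate for incremental
redundancy codes. It shows that the lower bound of \cite[Theorem~1]{YTSE} needs
a correction at low code-rates. Also, for channels with forbidden transitions,
up to two extreme code-rates must be excluded. Counterexamples show that both
changes are necessary.
\end{itemize}

The Kronecker power matrices and the splitting by the number of transmissions
come from \cite{YTSE}. Cutting at the length whose success probability is about
$1/n$ is an idea used in \cite{JT} and \cite{YTSE}. Our outside tools are the
Perron--Frobenius and G\"artner--Ellis theorems, which \cite{YTSE} also uses,
and we combine them in the standard way \cite[Section~3.1]{DZ}. We have not
seen Lemma~\ref{mono} elsewhere.

Section~\ref{model} sets up the model. Sections~\ref{mem} and~\ref{nomem} state
the theorems, Section~\ref{ex} gives the counterexamples, and
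Section~\ref{proofs} contains all proofs.

\section{System Model}\label{model}
Let $\{Y_i\}_{i\ge1}$ be an irreducible aperiodic Markov chain on a finite set,
with transition matrix $\Pi=[\pi(s,u)]$ and any initial law. Let $f$ be a
nonconstant $\{0,1\}$-valued function of the state, and put $X_i=1-f(Y_i)$. The
bit sent in slot $i$ arrives if $X_i=1$ and is erased otherwise. The channel
capacity is $\gamma=\lim_i\Pr[X_i=1]\in(0,1)$.

The order $k$ channel of \cite{YTSE} is the case $Y_i=(X_{i+k-1},\ldots,X_i)$.
The i.i.d.\ channel is the case $Y_i=X_i$ with equal rows in $\Pi$.

The codeword length $L_c$ is a positive integer, independent of the channel. As
in \cite{YTSE}, there are $\lambda,z>0$ with
\begin{equation}\label{window}
\Pr[x<L_c<x+z]=e^{-\lambda x+o(x)},\qquad x\to\infty.
\end{equation}
Covering $(x,\infty)$ by the windows that start at $x+iz/2$, $i\ge0$, gives
\begin{equation}\label{tail}
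\Pr[L_c>x]=e^{-\lambda x+o(x)}.
\end{equation}

A codeword of length $l$ is decoded once more than $\beta l$ of its positions
are available, where $\beta\in(0,1)$ is the code-rate. It is sent cyclically,
so slot $i$ carries position $i\bmod l$. Put $G_t=\{i\le t:X_i=1\}$. The
positions received by time $t$ then form the set of residues $G_t\bmod l$.

\begin{definition}[Decoder that uses memory]
The codeword is cut into $r$ trunks, and decoding is tried after each trunk:
\[
N_m^{(r)}(l)=\inf\{h\ge1:|G_{hl/r}\bmod l|>\beta l\}.
\]
The delay is $T_m^{(r)}(l)=N_m^{(r)}(l)\,l/r$. This agrees with
\cite[Definition~1]{YTSE} when $r$ divides $l$, and it makes sense for all $l$.
\end{definition}

\begin{definition}[Decoder that does not use memory]
Each transmission of the whole codeword is judged on its own:
\[
N_f(l)=\inf\Big\{h\ge1:\sum_{i=(h-1)l+1}^{hl}X_i>\beta l\Big\}.
\]
The delay is $T_f(l)=N_f(l)\,l$. For this decoder we set $r=1$.
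\end{definition}

When the argument $l$ is omitted, it is $L_c$.

\subsection*{Notations}
\begin{notation}
For a delay $T$, let $\underline\kappa(T)$ and $\overline\kappa(T)$ be the
lower and upper limits of $-t^{-1}\log\Pr[T>t]$ as $t\to\infty$. If they agree,
we write $\kappa(T)$. The relation $u_l\le e^{-lJ+o(l)}$ means
$\limsup l^{-1}\log u_l\le-J$, and likewise for $\ge$ and $=$. We allow
$J=\infty$, with $1/\infty=0$ and $\infty\cdot0=0$.
\end{notation}

\begin{notation}
For $n$-tuples of states $u,v$, let
\[
M_n(u,v)=e^{\theta f(u_1)\cdots f(u_n)}\prod_{i=1}^n\pi(u_i,v_i).
\]
Thus $M_n=e^{\theta D^{\otimes n}}\Pi^{\otimes n}$ with
$D=\operatorname{diag}(f)$, and $M_0=[e^\theta]$. Let $\rho_n(\theta)$ be its
Perron--Frobenius eigenvalue,\footnote{For the i.i.d.\ channel,
$\rho_n(\theta)=1-(1-\gamma)^n+(1-\gamma)^ne^\theta$, as in the proof of
\cite[Lemma~1]{YTSE}. The two weights are interchanged in Notation~3 of that
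paper.} and put $\phi_n=\log\rho_n$.
\end{notation}

\begin{notation}
The constants of \cite{YTSE} are
\begin{align*}
\Lambda_n&=\sup_{\theta\in\mathbb R}\{\theta(1-\beta)-\phi_n(\theta)\},\\
\alpha&=\min\{n:1-(1-\gamma)^n\ge\beta\},\\
\Lambda_1^o&=\inf_{n\ge1}\frac{\lambda+\Lambda_n\mathbf1(n\ge\alpha)}{n+1},\\
\Lambda_2^o&=\inf_{n\ge1}
 \frac{\lambda+\Lambda_{n+1}\mathbf1(n\ge\alpha-1)}{n+1},\\
\Lambda_3^o&=\frac{r\lambda}{\min\{r,\lceil r\beta/\gamma\rceil\}}.
\end{align*}
By (\ref{mean}) below, $1-(1-\gamma)^n$ is the code-rate at which $\Lambda_n$
vanishes, called $\mu_n$ in \cite{YTSE}.
\end{notation}

\begin{notation}
For $h=nr+j$ with $n\ge0$ and $0\le j<r$, put
\begin{align*}
\psi_h&=(1-j/r)\,\phi_n+(j/r)\,\phi_{n+1},\\
I_h&=\sup_{\theta\ge0}\{\theta(1-\beta)-\psi_h(\theta)\},\\
R_h&=\frac{r(\lambda+I_h)}{h+1},\qquad \Lambda_3^*=\min_{0\le h<r}R_h.
\end{align*}
\end{notation}

\begin{notation}
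Let $\gamma_-$ and $\gamma_+$ be the least and the greatest fraction of states
with $f=0$ on a cycle of the transition graph of $\Pi$. If the channel can
produce arbitrarily long runs of zeros and of ones, as the i.i.d.\ channel can,
then $\gamma_-=0$ and $\gamma_+=1$. In that case every condition below that
involves $\gamma_\pm$ holds automatically.
\end{notation}

\section{Decoder that uses Memory}\label{mem}
A delay $t$ arises when a codeword of length about $rt/(h+1)$ is still
undecoded after $h$ trunks. This event has exponent $R_h$, and the smallest of
these exponents governs the tail.

\begin{theorem}\label{thmem}
Let $T=T_m^{(r)}$ and $\beta\ne\gamma_-$.
\begin{enumerate}
\item We have
\[
\underline\kappa(T)\ge\min\{\Lambda_1^o,\Lambda_3^*\},\quad
\overline\kappa(T)\le\min\{\Lambda_2^o,\Lambda_3^o\}.
\]
Here $\lambda\le\Lambda_3^*\le\Lambda_3^o$, and the three are equal if
$\beta>(1-1/r)\gamma$.
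\item If $r=1$, then $\kappa(T)=\min\{\Lambda_1^o,\lambda\}$.
\item If $\beta\ne j\gamma_-/r$ for $j=1,\ldots,r$, then
\[
\kappa(T)=\inf_{h\ge0}R_h.
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Given in Section~\ref{pfmem}.
\end{IEEEproof}

\begin{remark}
Parts 1) and 2) are \cite[Theorem~1]{YTSE}, except that the lower bound there
has $\Lambda_3^o$ in place of $\Lambda_3^*$. Example~\ref{exlow} shows that it
can be false in that form. Under the hypothesis of part 3), the change loses
nothing. Indeed $\kappa(T)\le\Lambda_3^*$, so the original bound can hold only
if $\min\{\Lambda_1^o,\Lambda_3^o\}\le\Lambda_3^*$, and then it coincides with
ours.
\end{remark}

\begin{remark}
We read the index set $\mathbb N$ of \cite{YTSE} as $\{1,2,\ldots\}$, as the
proof there does. If $n=0$ is admitted in $\Lambda_1^o$ and $\Lambda_2^o$, both
original bounds follow unchanged. The lower one follows from
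$\Lambda_3^*\ge\lambda$, and the upper one from (\ref{upper}) below.
\end{remark}

\section{Decoder that does not use Memory}\label{nomem}
Without memory, a long codeword almost always succeeds at the first attempt if
$\beta<\gamma$, and it needs exponentially many attempts if $\beta>\gamma$.
This leads to two kinds of tail.

\begin{theorem}[Threshold phenomenon]\label{thnomem}
Let $\beta\notin\{\gamma_-,\gamma_+\}$.
\begin{enumerate}
\item If $\beta>\gamma$, then
\[
\lim_{n\to\infty}\frac{\log\Pr[N_f>n]}{\log n}
=\lim_{t\to\infty}\frac{\log\Pr[T_f>t]}{\log t}
=-\frac{\lambda}{\Lambda_1}.
\]
\item If $\beta<\gamma$, then $\kappa(T_f)=\min\{\lambda,\Lambda_1\}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Given in Section~\ref{pfnomem}.
\end{IEEEproof}

\begin{remark}
This is \cite[Theorem~3]{YTSE}. The code-rates $\gamma_\pm$ are not excluded
there, but Example~\ref{exedge} shows that the conclusion can fail at each of
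them.
\end{remark}

\section{Examples}\label{ex}
These examples justify the changes to the original statements. They are not
used in the proofs.

\begin{example}\label{exlow}
Take the i.i.d.\ channel with $\gamma=1/2$. Let $\beta=1/4$, $r=2$ and
$\lambda=0.01$, with $L_c$ always even. Then $\Lambda_3^o=0.02$, $\alpha=1$ and
\[
\Lambda_n=\tfrac34\log\frac{3/4}{2^{-n}}+\tfrac14\log\frac{1/4}{1-2^{-n}}.
\]
Since $\Lambda_1>0.13$ and $\Lambda_n>0.51n-0.57$, we have $\Lambda_1^o>0.06$.
The original bound therefore asserts $\underline\kappa(T_m^{(2)})\ge0.02$.

However, by the symmetry of the binomial law, the first trunk delivers at most
$L_c/4$ bits with conditional probability at least $1/2$. In that case the
delay is at least $L_c$. Hence $\Pr[T_m^{(2)}>t]\ge\frac12\Pr[L_c>t]$, and
$\overline\kappa(T_m^{(2)})\le0.01$.

The failure is not confined to integer values of $r\beta/\gamma$. At
$\beta=0.24$ the original bound is still $0.02$, while Theorem~\ref{thmem}
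gives the rate $R_1\approx0.0104$.
\end{example}

\begin{example}\label{exedge}
Let $Y_i=X_i$, with $\pi(0,1)=1$ and $\pi(1,0)=\pi(1,1)=1/2$. Then $\gamma=2/3$
and $\gamma_-=1/2$. Take $\beta=1/2$ and $\lambda=1$, with $L_c$ always odd. A
transmission fails only if it sees the pattern $0101\cdots0$. The next one then
starts with $1$ and succeeds. So $T_m^{(1)}\le T_f\le2L_c$, and both delays
have $\underline\kappa\ge1/2$.

On the other hand, the cycle $0\to1\to0$ gives
$\rho_n(\theta)^2\ge2^{-n}e^\theta$, so $\Lambda_n\le\frac n2\log2$. Thus
$\Lambda_1$ and $\Lambda_1^o$ are at most $\frac12\log2<\frac12$, and part 2)
of each theorem fails at $\beta=\gamma_-$.

Now exchange $0$ and $1$ in $\Pi$ and let $L_c$ be always even. Then
$\beta=\gamma_+=1/2>\gamma$. No transmission succeeds, although
$\Lambda_1\le\frac12\log2$ is finite. So part 1) of Theorem~\ref{thnomem} fails
at $\beta=\gamma_+$.
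\end{example}

\section{Proofs}\label{proofs}
\subsection{Lemmas}
We use two textbook theorems.

\emph{Perron--Frobenius} \cite[Theorems~1.1 and~1.2]{Sen}. If a nonnegative
matrix $M$ has a strictly positive power, then its spectral radius $\rho$ is a
simple eigenvalue, and every entry of $\rho^{-l}M^l$ has a positive finite
limit as $l\to\infty$.

\emph{G\"artner--Ellis} \cite[Theorem~2.3.6]{DZ}, for half-lines. Let $Z_l$ be
real random variables such that
$\psi(\theta)=\lim l^{-1}\log\E e^{\theta Z_l}$ exists and is finite and
differentiable on $\mathbb R$. Put
$I(a)=\sup_{\theta\ge0}\{\theta a-\psi(\theta)\}$. Then
$\Pr[Z_l\ge al]\le e^{-lI(a)+o(l)}$. The only possible discontinuity of
$I:\mathbb R\to[0,\infty]$ is at $a=\psi'(\infty)$. At every other $a$, both
$\Pr[Z_l\ge al]$ and $\Pr[Z_l>al]$ equal $e^{-lI(a)+o(l)}$.

The first theorem applies to $M_n$, which has the same zero entries as
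$\Pi^{\otimes n}$. A simple eigenvalue depends smoothly on the matrix, so
$\phi_n$ is smooth. If $\nu$ is the stationary law of $\Pi$, then
\begin{equation}\label{mean}
\phi_n'(0)=\nu^{\otimes n}D^{\otimes n}\mathbf1=(1-\gamma)^n.
\end{equation}
The limiting slopes of these convex functions are
\begin{equation}\label{slope}
\phi_n'(\infty)=1-\gamma_-\ \ (n\ge1),\quad \phi_1'(-\infty)=1-\gamma_+.
\end{equation}
To see this, let $\theta\ge0$. A closed walk of length $l$ has at most
$(1-\gamma_-)l$ erasures, so the diagonal of $M_n^l$ gives
$\phi_n(\theta)\le(1-\gamma_-)\theta$. Sending all $n$ coordinates together
around an extremal cycle gives $\phi_n(\theta)\ge(1-\gamma_-)\theta-O(1)$. The
case $n=1$, $\theta\le0$ is symmetric.

The first lemma involves no probability.

\begin{lemma}\label{mono}
For either decoder, every channel realization and all positive integers $l$ and
$d$, we have $T(l)\le T(dl)$.
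\end{lemma}
\begin{IEEEproof}
Suppose $t=T(dl)$ is finite. With memory, each residue modulo $l$ lifts to $d$
residues modulo $dl$, so
\[
\beta dl<|G_t\bmod dl|\le d\,|G_t\bmod l|.
\]
Since $t$ is a multiple of $l/r$, this gives $T(l)\le t$. Without memory, the
$dl$ slots ending at $t$ contain more than $\beta dl$ ones. They make up $d$
transmissions of length $l$, and one of these contains more than $\beta l$
ones.
\end{IEEEproof}

\begin{lemma}\label{ld}
Fix $h\ge0$, and let $Z_{h,l}=l-|G_{hl/r}\bmod l|$ be the number of positions
missing after $h$ trunks. Then
\begin{equation}\label{mgf}
\lim_{l\to\infty}l^{-1}\log\E e^{\theta Z_{h,l}}=\psi_h(\theta),
\qquad\theta\in\mathbb R.
\end{equation}
Consequently $\Pr[N_m^{(r)}(l)>h]\le e^{-lI_h+o(l)}$, with equality if
$\beta\ne\gamma_-\min\{1,h/r\}$.
\end{lemma}
\begin{IEEEproof}
Write $h=nr+j$ with $0\le j<r$. Trunk $a\in\{1,\ldots,r\}$ has $l_a=l/r+O(1)$
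bits. It has been sent $n_a$ times, in transmissions $a,a+r,\ldots$, where
$n_a=n+1$ for $a\le j$ and $n_a=n$ otherwise. Let $y_b$ stand for the state in
the first slot of transmission $b$. Form the $n_a$-tuples
$u_a=(y_a,y_{a+r},\ldots)$ and $v_a=(y_{a+1},y_{a+r+1},\ldots)$. Then
\[
\E e^{\theta Z_{h,l}}=\sum_{y_1,\ldots,y_{h+1}}\Pr[Y_1=y_1]
\prod_{a=1}^rM_{n_a}^{\,l_a}(u_a,v_a).
\]
Indeed, expanding the matrix powers lists each path of the chain once. Its
weight is its probability, times a factor $e^\theta$ for each position all of
whose copies were erased.

The number of terms does not depend on $l$. By Perron--Frobenius, each product
is of exact order $\prod_a\rho_{n_a}(\theta)^{l/r}=e^{l\psi_h(\theta)}$. This
proves (\ref{mgf}).

Finally, $N_m^{(r)}(l)>h$ means $Z_{h,l}\ge(1-\beta)l$, and
$\psi_h'(\infty)=1-\gamma_-\min\{1,h/r\}$ by (\ref{slope}). The last claim
follows from G\"artner--Ellis.
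\end{IEEEproof}

The next lemma passes from fixed lengths to the random length. It assumes no
uniformity in $h$.

\begin{lemma}\label{mix}
For either decoder, put $q_h(l)=\Pr[N(l)>h]$. Let $J,J_0,J_1,\ldots$ lie in
$[0,\infty]$.
\begin{enumerate}
\item If $q_h(l)\ge e^{-lJ+o(l)}$ for some $h\ge0$, then
\[
\overline\kappa(T)\le r(\lambda+J)/(h+1).
\]
\item If $q_h(l)\le e^{-lJ_h+o(l)}$ for each $h\ge0$, then
\[
\underline\kappa(T)\ge R:=\inf_{h\ge0}r(\lambda+J_h)/(h+1).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Put $x_h=rt/(h+1)$.

1) If $N>h$ and $x_h<L_c<x_h+z$, then $T>t$. By (\ref{window}), this event has
probability at least $e^{-(\lambda+J)x_h+o(t)}$.

2) Put $Q_h=\sup_{l>x_h}q_h(l)$, so that $Q_h\le e^{-J_hx_h+o(t)}$. Fix an
integer $H\ge1$, and let
\[
w=x_{H-1}-x_H=\frac{rt}{H(H+1)}.
\]
If $L_c>w$ and $T>t$, then $h=\lfloor rt/L_c\rfloor$ satisfies $h<H(H+1)$,
$L_c>x_h$ and $N>h$.

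Any length $l\le w$ has a multiple $l'$ in $(x_H,x_{H-1}]$. By
Lemma~\ref{mono}, $T(l)>t$ forces $T(l')>t$, and hence $N(l')>rt/l'\ge H$. So
$\Pr[T(l)>t]\le Q_H$. Together, the two cases give
\[
\Pr[T>t]\le\sum_{0\le h<H(H+1)}\Pr[L_c>x_h]\,Q_h+Q_H.
\]
By (\ref{tail}), each term of the sum decays at rate at least $R$. The last
term decays at rate at least $rJ_H/(H+1)\ge R-r\lambda/(H+1)$. The number of
terms is fixed, so $\underline\kappa(T)\ge R-r\lambda/(H+1)$. Let $H\to\infty$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thmem}}\label{pfmem}
\begin{IEEEproof}
Lemmas~\ref{ld} and~\ref{mix} give $\underline\kappa(T)\ge\inf_hR_h$. They also
give $\overline\kappa(T)\le R_h$ whenever $\beta\ne\gamma_-\min\{1,h/r\}$. This
proves part 3).

It remains to compare constants. The function
$\theta(1-\beta)-\phi_n(\theta)$ is concave and vanishes at $0$. By
(\ref{mean}), its slope there is nonnegative exactly when $n\ge\alpha$. Hence
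\[
I_{nr}=\Lambda_n\mathbf1(n\ge\alpha),
\]
and part 2) is the case $r=1$ of part 3).

For part 1), note that $Z_{h,l}$ is nonincreasing in $h$, so $I_h$ is
nondecreasing by (\ref{mgf}). Thus $R_h\ge(\lambda+I_{nr})/(n+1)$ for
$nr\le h<(n+1)r$. This gives
$\underline\kappa(T)\ge\min\{\Lambda_1^o,\Lambda_3^*\}$ and
$\Lambda_3^*\ge\lambda$.

Next, $q_{(n+1)r-1}(l)\ge q_{(n+1)r}(l)$, so Lemmas~\ref{ld} and~\ref{mix} give
\begin{equation}\label{upper}
\overline\kappa(T)\le\frac{\lambda+I_{(n+1)r}}{n+1},\qquad n\ge0.
\end{equation}
Hence $\overline\kappa(T)\le\Lambda_2^o$.

Last, take $h=\min\{r,\lceil r\beta/\gamma\rceil\}-1$. Then
$\beta>h\gamma/r\ge h\gamma_-/r$, so $\overline\kappa(T)\le R_h$. Also
$\psi_h'(0)=1-h\gamma/r>1-\beta$, so $I_h=0$ and $R_h=\Lambda_3^o$. Therefore
both $\overline\kappa(T)$ and $\Lambda_3^*$ are at most $\Lambda_3^o$. If
$\beta>(1-1/r)\gamma$, then $\Lambda_3^o=\lambda$ by its definition.
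\end{IEEEproof}

\subsection{Proof of Theorem \ref{thnomem}}\label{pfnomem}
\begin{IEEEproof}
Here $r=1$, and the first transmission succeeds exactly when
$Z_{1,l}<(1-\beta)l$. Let $p_l^-$ and $p_l^+$ be the least and the greatest
probability of this event over the finitely many starting states. The Markov
property at the first slot of each transmission gives
\begin{equation}\label{geo}
(1-p_l^+)^n\le\Pr[N_f(l)>n]\le(1-p_l^-)^n.
\end{equation}

The concave function $\theta(1-\beta)-\phi_1(\theta)$ vanishes at $0$ and has
slope $\gamma-\beta\ne0$ there. So $\Lambda_1>0$, and its supremum may be
restricted to those $\theta$ with the sign of $\gamma-\beta$. Using (\ref{mgf})
and (\ref{slope}), apply G\"artner--Ellis from each starting state, to
$-Z_{1,l}$ if $\beta>\gamma$ and to $Z_{1,l}$ if $\beta<\gamma$. This yields
\begin{align}
p_l^\pm&=e^{-l\Lambda_1+o(l)}\quad\text{if }\beta>\gamma,\label{above}\\
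1-p_l^\pm&=e^{-l\Lambda_1+o(l)}\quad\text{if }\beta<\gamma.\label{below}
\end{align}

1) Since $N_f\le T_f$ and $T_f$ takes integer values, it suffices to bound
$\Pr[N_f>n]$ from below and $\Pr[T_f>n]$ from above. Put $x=c\log n$ with
$c>0$, so that $\Pr[L_c>x]=n^{-c\lambda+o(1)}$.

If $c>1/\Lambda_1$, then $n\sup_{l>x}p_l^+\to0$ by (\ref{above}). Hence
(\ref{geo}) gives
\[
\Pr[N_f>n]\ge(1-o(1))\Pr[L_c>x]=n^{-c\lambda+o(1)}.
\]
When $\Lambda_1=\infty$, letting $c\to0$ finishes the proof.

Now let $c<1/\Lambda_1$. Every $l\le x$ has a multiple $l'$ in $(x/2,x]$, and
$p_{l'}^-\ge n^{-c\Lambda_1+o(1)}$ uniformly on this range. By Lemma~\ref{mono}
and (\ref{geo}),
\[
\Pr[T_f(l)>n]\le(1-p_{l'}^-)^{\lfloor n/x\rfloor}
\le\exp\big(-n^{1-c\Lambda_1+o(1)}\big).
\]
This decays faster than any power of $n$. Adding $\Pr[L_c>x]$ gives
$\Pr[T_f>n]\le n^{-c\lambda+o(1)}$. Let $c\to1/\Lambda_1$ in both bounds.

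2) By (\ref{geo}) and (\ref{below}),
$\Pr[N_f(l)>h]=e^{-lh\Lambda_1+o(l)}$ for each $h\ge0$. Lemma~\ref{mix} then
gives
\[
\kappa(T_f)=\inf_{h\ge0}\frac{\lambda+h\Lambda_1}{h+1}
=\min\{\lambda,\Lambda_1\}.
\]
\end{IEEEproof}

\section{Conclusion}
For both decoders, a codeword is decoded no later than one whose length is a
multiple of its own. Because of this, the tail of the delay is determined by
large deviations of long codewords alone. One matrix identity and one union
bound then give the exponential rates, including the exact rate for incremental
redundancy codes, and a logarithmic truncation gives the power law.

\end{document}
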